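\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\thesubsection}{\Alph{subsection}}

\begin{document}

\begin{center}
{\Large\bf Gravitational baryogenesis in scalar-nonmetricity $f(Q,\phi)$ gravity
with a dynamical connection}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study baryogenesis from the interaction $\partial_\mu f(Q,\phi)J^\mu/M_*^2$,
keeping its back-reaction and the field equation of the affine connection. Earlier
predictions use the connection for which $|Q|=6H^2$. For every other homogeneous and
isotropic connection, a first integral ties the baryon production rate to $f_Q$. For
$f=Q$ this forbids any episode of baryogenesis in a closed universe. For general $f$,
the solutions on which the first integral vanishes obey Einstein's equations with an
auxiliary field, and we find the necessary and sufficient condition for their
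stability against fast homogeneous perturbations. The model $f=Q+\xi Q\phi^2$ violates
it whenever $\xi\phi\neq0$. For $f=\alpha Q^2+\beta\phi Q$ with a tuned quadratic
potential, we prove that the fully coupled cosmological equations have global
solutions, and we obtain the asymmetry in closed form with an explicit error bound.
The observed value $n_B/s\simeq8.7\times10^{-11}$ is reached at $T=10^{13}$~GeV for any
cutoff between $10^{14}$~GeV and the Planck mass. At the Planck mass this exceeds the
standard nonmetricity prediction by sixteen orders of magnitude.
\end{abstract}

\section{Introduction}

The Universe contains baryons and almost no antibaryons. Nucleosynthesis and the cosmic
microwave background agree on the size of this excess, $n_B/s\simeq8.7\times10^{-11}$
\cite{Planck}. If CPT holds, producing it requires baryon number violation, C and CP
violation, and a departure from equilibrium \cite{Sakharov}.

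An evolving background can remove the last requirement. In spontaneous baryogenesis
\cite{CK} and its quintessential versions \cite{LWFZ,DNT}, a rolling scalar acts as a
chemical potential. Davoudiasl et al.\ \cite{Davoudiasl} gave this role to the Ricci
scalar $R$ through the interaction
\begin{equation}
\frac1{M_*^2}\int d^4x\sqrt{-g}\,J^\mu\partial_\mu R ,
\end{equation}
where $M_*$ is a cutoff and $J^\mu$ is the baryon or $B-L$ current. This term also
changes the gravitational equations. Arbuzova and Dolgov showed that it can make them
violently unstable \cite{AD}, and Pereira, Fernandes and Mimoso have recently given a
general account of its back-reaction \cite{PFM}.

The mechanism has been carried over to symmetric teleparallel gravity \cite{BHK}, where
the nonmetricity scalar $Q$ replaces $R$ \cite{BS,LMRZ}. For the coupling of $Q$ to the
$B-L$ current, Li, Mou, Rao and Zhao \cite{LMRZ} found
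\begin{equation}
\frac{n_B}{s}\simeq0.18\times10^{-54}\Big(\frac{T_D}{\rm GeV}\Big)^3
\Big(\frac{T_D}{M_*}\Big)^2 ,
\label{old}
\end{equation}
where $T_D$ is the decoupling temperature. With $M_*\geq T_D$ this requires
$T_D\gtrsim8\times10^{14}$~GeV. Mavoa et al.\ \cite{Mavoa} added a scalar field and
considered $f=Q+\xi Q\phi^2$ and $f=\alpha Q^n+\beta\phi Q$. Using a prescribed
power-law expansion and instantaneous decoupling, they reported the observed asymmetry
for $T_D=2\times10^{16}$~GeV and $M_*=10^{12}$~GeV. That temperature is $2\times10^4$
times the cutoff.

These predictions all assume $|Q|=6H^2$, which holds for only one of the four families
of cosmological connections \cite{Hohmann,Dimakis}. For $f=Q$ and zero spatial curvature,
Ref.~\cite{LMRZ} derived the connection equations of two further families. It then
discarded them, because a generic production rate does not satisfy them. Here we solve
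the connection equation together with the kinetic equation. For $f=Q$ this gives a no-go
result that includes closed universes. For nonlinear $f$ it gives new solutions, on
which the second model of Ref.~\cite{Mavoa} produces the observed asymmetry far below the
cutoff.

\section{Field equations and cosmological dynamics}

We use the signature $(-,+,+,+)$ and $\kappa=M_P^{-2}$, with
$M_P=2.435\times10^{18}$~GeV. Let $\nabla$ be a flat torsion-free connection with
coefficients $\Gamma^\lambda_{\mu\nu}$. A ring marks the Levi-Civita connection, and
$L^\lambda_{\mu\nu}=\Gamma^\lambda_{\mu\nu}-\mathring\Gamma^\lambda_{\mu\nu}$. Flatness gives
\begin{equation}
Q\equiv g^{\mu\nu}\big(L^\lambda_{\mu\sigma}L^\sigma_{\lambda\nu}
-L^\lambda_{\lambda\sigma}L^\sigma_{\mu\nu}\big)=R+\mathring\nabla_\lambda B^\lambda,
\qquad
B^\lambda=g^{\mu\nu}L^\lambda_{\mu\nu}-g^{\lambda\nu}L^\mu_{\mu\nu}.
\label{Qdef}
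\end{equation}
This $Q$ has the opposite sign to that of Ref.~\cite{Mavoa}. The corresponding change
$f(Q)\to-f(-Q)$ preserves the form of both models. The action is
\begin{equation}
S=\int d^4x\sqrt{-g}\Big[\frac{f(Q,\phi)}{2\kappa}-\frac12(\partial\phi)^2-V(\phi)
+\mathcal L_m+J^\mu\partial_\mu\theta\Big],\qquad
\theta\equiv\frac{f(Q,\phi)}{M_*^2}.
\label{action}
\end{equation}

When varying the metric we hold $\sqrt{-g}J^\mu$ fixed, which is the fluid prescription
of Ref.~\cite{PFM}. The last term of Eq.~(\ref{action}) then changes by
$-\int\sqrt{-g}\,\Sigma\,\delta\theta$, where $\Sigma=\mathring\nabla_\mu J^\mu$ is the
charge production rate. Every variation of $f$ is therefore multiplied by the same
factor $Z$, and we define
\begin{equation}
Z=1-\frac{2\kappa\Sigma}{M_*^2},\qquad \Phi=Zf_Q .
\label{Phi}
\end{equation}
The metric variation of the terms containing $f$ is
$(2\kappa)^{-1}\int[\Phi\,\delta(\sqrt{-g}Q)+(f-\Phi Q)\,\delta\sqrt{-g}]$. The metric
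and scalar equations are thus
\begin{gather}
\Phi G_{\mu\nu}+2P^\lambda{}_{\mu\nu}\partial_\lambda\Phi-\tfrac12(f-\Phi Q)g_{\mu\nu}
=\kappa\big(T_{\mu\nu}+T^{\phi}_{\mu\nu}\big),\label{metric}\\
\mathring\Box\phi-V'+\frac{Zf_\phi}{2\kappa}=0 .\label{scalar}
\end{gather}
Here $P^\lambda{}_{\mu\nu}$ is the usual superpotential \cite{Dimakis}, whose form we shall
not need.

The connection is varied within flat torsion-free ones by
$\delta\Gamma^\lambda_{\mu\nu}=\nabla_\mu\nabla_\nu e^\lambda$. By Eq.~(\ref{Qdef}),
$\delta S=-(2\kappa)^{-1}\int\sqrt{-g}\,\partial_\lambda\Phi\,\delta B^\lambda$. Put
$\mathfrak g^{\mu\nu}=\sqrt{-g}g^{\mu\nu}$ and integrate by parts twice. The result is
\begin{equation}
\nabla_\nu\mathfrak t^\nu{}_\mu=0,\qquad
\mathfrak t^\nu{}_\mu
=\nabla_\lambda(\mathfrak g^{\lambda\nu}\partial_\mu\Phi)
-\nabla_\mu(\mathfrak g^{\lambda\nu}\partial_\lambda\Phi)
=\partial_\mu\Phi\,\nabla_\lambda\mathfrak g^{\lambda\nu}
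-\partial_\lambda\Phi\,\nabla_\mu\mathfrak g^{\lambda\nu}.
\label{conn}
\end{equation}
The density $\mathfrak t^\nu{}_\mu$ is traceless. Hence, for any vector field with
$\nabla_\nu\zeta^\mu$ proportional to $\delta^\mu_\nu$,
\begin{equation}
\partial_\nu j^\nu=0,\qquad j^\nu=\zeta^\mu\mathfrak t^\nu{}_\mu .
\label{current}
\end{equation}

We now take $ds^2=-dt^2+a^2\gamma_{ij}dx^idx^j$, with spatial curvature $k$. A homogeneous
and isotropic connection has $\Gamma^t_{tt}=K_1$, $\Gamma^t_{ij}=K_2\gamma_{ij}$ and
$\Gamma^i_{tj}=K_3\delta^i_j$, and its spatial components are those of $\gamma_{ij}$. It is
flat if and only if \cite{Hohmann,Dimakis}
\begin{equation}
\dot K_3=K_3(K_1-K_3),\qquad \dot K_2=-K_2(K_1-K_3),\qquad K_2K_3=-k .
\label{flat}
\end{equation}
Each of $K_2$ and $K_3$ therefore vanishes always or never. The four families are I
($K_2=K_3=0$), II (only $K_2=0$), III (only $K_3=0$) and IV ($k\neq0$). From
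$B^t=3(K_3+K_2/a^2)-6H$ we obtain
\begin{equation}
Q=-6H^2+\frac{6k}{a^2}+\frac3{a^3}\frac d{dt}\Big[a^3\Big(K_3+\frac{K_2}{a^2}\Big)\Big],
\qquad
\mathfrak t^t{}_t=3a^3\sqrt\gamma\Big(\frac{K_2}{a^2}-K_3\Big)\dot\Phi .
\label{QFLRW}
\end{equation}

By Eq.~(\ref{flat}), the field $\zeta=K_3^{-1}\partial_t$ satisfies
$\nabla_\nu\zeta^\mu=\delta^\mu_\nu$ in families II and IV. The field
$\zeta=K_2\partial_t$ is parallel in family III. By symmetry Eq.~(\ref{conn}) has only a
time component, so it is equivalent to Eq.~(\ref{current}). This gives
\begin{equation}
w\,\dot\Phi=C,\qquad
w=\begin{cases}a^3&\text{(II)},\\ a\,(K_2^2+ka^2)&\text{(III, IV)},\end{cases}
\label{first}
\end{equation}
with $C$ constant. These are the known connection equations \cite{Dimakis,JP} in
integrated form, with $f_Q$ replaced by $\Phi$. Because $\Phi$ contains $\Sigma$, they now
govern charge production. For $k\geq0$ we have $w>0$, and so wherever $f_Q\neq0$,
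\begin{equation}
\Sigma=\frac{M_*^2}{2\kappa}\Big[1-\frac1{f_Q}\Big(\Phi_0+C\int_{t_0}^t\frac{dt'}{w}\Big)\Big].
\label{rate}
\end{equation}
This relation is exact for every $f$ and every source of charge violation.

In family II and in closed universes, $\dot\Phi$ falls at least as fast as $a^{-3}$. If it
vanishes at one instant, then $C=0$ and $\Phi=\Phi_0$ at all times. We now describe these
solutions, with $\Phi_0>0$. It is known that constant $Q$ reduces $f(Q)$ gravity to
General Relativity \cite{Dimakis}. The difference here is that $\Phi$ can be constant while
$Q$ evolves. Since $f_Q\neq0$, we may use $\theta$ in place of $Q$ and set
\begin{equation}
W(\theta,\phi)=V(\phi)-\frac{M_*^2\theta-\Phi_0\,Q(\theta,\phi)}{2\kappa}.
\label{W}
\end{equation}
We have $Q_\theta=M_*^2/f_Q$ and $Q_\phi=-f_\phi/f_Q$. For a radiation fluid,
Eqs.~(\ref{Phi})--(\ref{scalar}) then become
\begin{equation}
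\begin{gathered}
3\Phi_0\Big(H^2+\frac k{a^2}\Big)=\kappa\Big(\rho+\tfrac12\dot\phi^2+W\Big),\qquad
\dot\rho+4H\rho=\dot\theta\,\Sigma,\\
\ddot\phi+3H\dot\phi+W_\phi=0,\qquad \Sigma=-W_\theta .
\end{gathered}
\label{reduced}
\end{equation}
These are Einstein's equations with a field $\theta$ that has no kinetic term. The
equation for $\rho$ is the Bianchi identity.

Conversely, a solution of Eq.~(\ref{reduced}) with $H\neq0$ solves the full theory once
some connection reproduces its $Q(t)$. Integrating Eq.~(\ref{QFLRW}) gives
\begin{equation}
K_3+\frac{K_2}{a^2}=\frac1{a^3}\Big[c_0+\frac13\int_{t_0}^t
a^3\Big(Q+6H^2-\frac{6k}{a^2}\Big)dt'\Big],
\label{lift}
\end{equation}
with $c_0$ arbitrary. For $k>0$, this sum and the product $K_3K_2/a^2=-k/a^2$ always
determine smooth, real, nonzero $K_2$ and $K_3$. For $k=0$ we take $K_2=0$, and we need
the bracket never to vanish. In both cases $K_1=K_3+\dot K_3/K_3$ completes a solution of
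Eq.~(\ref{flat}).

\section{$f(Q,\phi)$ baryogenesis}

Write $J^t=n_J$, so that $\Sigma=\dot n_J+3Hn_J$. Consider first $f=Q$.
Equation~(\ref{first}) gives $\dot\Sigma=-M_*^2C/(2\kappa w)$. In families II and III, and
for $k>0$, the rate $\Sigma$ is therefore constant or strictly monotonic. An episode of
baryogenesis starts with $\Sigma=0$ and ends with $\Sigma\to0$, at a finite or infinite
time. This forces $\Sigma\equiv0$.

\emph{Thus, for $f=Q$, no such episode changes $a^3n_J$ in these geometries, whatever the
cutoff and the charge-violating reactions.} A closed universe admits only family IV.
Equation~(\ref{old}) therefore has no counterpart with $k>0$ for a process that switches
on and off, however small the curvature.

Small inhomogeneities do not remove the obstruction. Suppose that the slices are
three-spheres. Spacetime is then simply connected, so there is a global vector field
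with $\nabla_\nu\zeta^\mu=\delta^\mu_\nu$. The conserved charge of Eq.~(\ref{current}) is
\begin{equation}
I=\int d^3x\,\mathcal K^\mu\partial_\mu\Phi,\qquad
\mathcal K^\mu=\zeta^\mu\nabla_\lambda\mathfrak g^{\lambda t}
-\zeta^\lambda\nabla_\lambda\mathfrak g^{\mu t}.
\end{equation}
If $\Sigma=0$ near one slice, then $I=0$. On a closed homogeneous geometry,
$\mathcal K=-(3w\sqrt\gamma/k)\,\partial_t$ is timelike. It remains timelike on any slice
where $g$, $\partial g$, the connection and $\zeta$ are close enough to such a geometry.
If $\partial_\mu\Sigma$ were timelike everywhere on that slice, the integrand would have a
fixed sign and $I$ could not vanish. Hence there is no nearly homogeneous slice on which
the time variation of $\Sigma$ everywhere dominates its spatial variation.

For nonlinear $f$, the factor $f_Q$ can compensate the change in $Z$, and charge can be
produced with $C=0$. We close Eq.~(\ref{reduced}) with the standard linear-response law
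\begin{equation}
\Sigma=\Gamma\,(\chi\dot\theta-n_J),
\label{kinetic}
\end{equation}
where $\Gamma>0$ is the rate of the charge-violating reactions and $\chi>0$ is the
susceptibility.

We first ask whether the back-reaction is stable. Take a stationary point
$(\theta_0,\phi_0)$ of $W$, with $n_J=0$. Consider homogeneous perturbations at fixed
$\Phi_0$, on time scales short compared with $H^{-1}$. For a mode $e^{zt}$,
Eq.~(\ref{kinetic}) and $\Sigma=z\,n_J$ give $\Sigma=\Gamma\chi z^2\delta\theta/(z+\Gamma)$.
Equation~(\ref{reduced}) then reads $\mathcal M(z)\,(\delta\theta,\delta\phi)^T=0$, with
\begin{equation}
\mathcal M(z)=\begin{pmatrix}\Gamma\chi z^2/(z+\Gamma)&0\\0&z^2\end{pmatrix}+\mathcal H,
\qquad
\mathcal H=\begin{pmatrix}W_{\theta\theta}&W_{\theta\phi}\\W_{\theta\phi}&W_{\phi\phi}\end{pmatrix}.
\label{disp}
\end{equation}
If $\mathcal H\geq0$ and ${\rm Re}\,z>0$, then every vector $v\neq0$ satisfies
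\[
{\rm Re}\,\frac{v^\dagger\mathcal Mv}{z}
=\Gamma\chi\,\frac{|z|^2+\Gamma\,{\rm Re}\,z}{|z+\Gamma|^2}\,|v_1|^2
+{\rm Re}\,z\;|v_2|^2+\frac{{\rm Re}\,z}{|z|^2}\,v^\dagger\mathcal Hv>0 ,
\]
so $\mathcal M$ is invertible. If instead $\mathcal H$ has a negative eigenvalue, the lowest
eigenvalue of $\mathcal M(z)$ is negative at $z=0$ and positive for large real $z$. It
therefore vanishes at some $z>0$.

\emph{Exponentially growing modes are thus absent if and only if the Hessian of $W$ is
positive semidefinite.} We apply this criterion to the two models of Ref.~\cite{Mavoa}.

\subsection{$f(Q,\phi)=Q+\xi Q\phi^2$}

In this model Eq.~(\ref{W}) is linear in $\theta$:
\begin{equation}
W=V(\phi)-\frac{M_*^2\theta}{2\kappa}\Big(1-\frac{\Phi_0}{1+\xi\phi^2}\Big).
\end{equation}
A stationary point has $1+\xi\phi_0^2=\Phi_0$. There $W_{\theta\theta}=0$ and
$W_{\theta\phi}=-M_*^2\xi\phi_0/(\kappa\Phi_0)$. If $\xi\phi_0\neq0$, then
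$\det\mathcal H<0$ for every potential, and Eq.~(\ref{disp}) has a growing mode. Its rate
solves
\begin{equation}
\Gamma\chi z^2(z^2+W_{\phi\phi})=W_{\theta\phi}^2\,(z+\Gamma).
\end{equation}
Comparing the two sides at $z=H$ and at $z\to\infty$ shows that there is a root $z>H$
whenever $W_{\theta\phi}^2>\chi H^2(H^2+|W_{\phi\phi}|)$. This is the analogue of the
instability of Ref.~\cite{AD}.

The remaining case, $\phi_0=0$ and $\Phi_0=1$, fails differently. Now
$\Sigma=M_*^2\xi\phi^2/[2\kappa(1+\xi\phi^2)]$ has the sign of $\xi$. Starting from $n_J=0$,
the density has that sign too, and $|a^3n_J|$ never decreases. Equation~(\ref{kinetic})
gives ${\rm sgn}(\xi)\,\dot\theta\geq|n_J|/\chi$. In a radiation era, where
$a\propto t^{1/2}$ and $\chi\propto a^{-2}$, any nonzero asymmetry therefore drives
$|f|/M_*^2$ upward at least as fast as $t^{1/2}$.

\subsection{$f(Q,\phi)=\alpha Q^n+\beta\phi Q$}

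From Eq.~(\ref{W}), $W_{\theta\theta}=-\Phi_0M_*^4f_{QQ}/(2\kappa f_Q^3)$. Stability thus
requires $\alpha n(n-1)Q^{n-2}\leq0$. We take $n=2$, as in the table of Ref.~\cite{Mavoa},
with $\alpha=-A<0$ and $\beta>0$. We also set $\Phi_0=1$, so that Newton's constant has its
usual value. Writing $f_Q=\beta\phi-2AQ=1+\epsilon$, we have exactly
\begin{equation}
\theta=\frac{\beta^2\phi^2-(1+\epsilon)^2}{4AM_*^2},\qquad
\Sigma=\frac{M_*^2}{2\kappa}\,\frac{\epsilon}{1+\epsilon},\qquad
W=U(\phi)+\frac{\epsilon^2}{8\kappa A},
\label{B}
\end{equation}
where $U=V-(\beta\phi-1)^2/(8\kappa A)$. A stationary point has $\epsilon=0$, and it
satisfies the stability criterion exactly when $U''\geq0$.

We choose the quadratic potential
\begin{equation}
V(\phi)=\frac{(\beta\phi-1)^2}{8\kappa A},
\label{V}
\end{equation}
for which $U=0$ and there is no late-time vacuum energy. Let $k=0$, and let the subscript
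$R$ denote the start of the radiation era. Define $F=2AM_*^2/(\beta^2\phi_R)$ and
$\lambda=AM_*^4/\kappa$. Substituting $Z=1/(1+\epsilon)$ in Eq.~(\ref{scalar}) and
differentiating Eq.~(\ref{B}), we find
\begin{equation}
\ddot\phi+3H\dot\phi=-\frac{\phi}{\phi_R}\frac{\Sigma}{F},\qquad
\dot\theta=\frac{\phi}{\phi_R}\frac{\dot\phi}{F}-\frac{(1+\epsilon)^3}{\lambda}\dot\Sigma,
\qquad W=\frac{(1+\epsilon)^2\Sigma^2}{2\lambda}.
\label{B2}
\end{equation}
The chemical potential is set by the rolling scalar and no longer by $H^3/M_*^2$. Apart
from the $\dot\Sigma$ term, the dynamics is of the kind met in quintessential
baryogenesis \cite{DNT}. Here it arises from the connection equation.

For the plasma we take
\begin{equation}
\rho=\frac{\pi^2}{30}g_*T^4,\qquad s=\frac{2\pi^2}{45}g_*T^3,\qquad
\chi=\frac{g_bT^2}{6},\qquad \Gamma=H_D\Big(\frac T{T_D}\Big)^3 .
\label{plasma}
\end{equation}
Here $3H_D^2=\kappa\rho_D$, and $\rho_D$, $\chi_D$ are the values at $T=T_D$. This is the
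temperature dependence of the lepton-number-violating scattering induced by Majorana
neutrino masses, for which $T_D\sim10^{13}$~GeV \cite{KSY}. The initial data are
\begin{equation}
n_J=\Sigma=0,\qquad x_R\equiv T_R/T_D\leq1,\qquad \beta\phi_R\geq1,\qquad \dot\phi_R>0 .
\label{data}
\end{equation}
Put $\mu_D=\dot\phi_R/(Fx_R^3)$. The back-reaction is measured by five positive numbers,
\begin{equation}
\Omega=\frac{F^2\mu_D^2}{2\rho_D},\quad b=\frac{\chi_D}{F^2},\quad
\nu=\frac{\chi_DH_D^2}{\lambda},\quad \sigma=\frac{F\mu_D}{\phi_RH_D},\quad
\omega=\frac{2\kappa\chi_D\mu_DH_D}{M_*^2}.
\label{small}
\end{equation}
Let $\eta$ be the largest of them. We assume $\eta\leq10^{-4}$, and we neglect no term in
what follows.

Let $x=x_Ra_R/a$, and introduce dimensionless variables by
\begin{gather*}
T=T_Dx\tau,\qquad H=H_Dx^2h,\qquad \phi=\phi_Rr,\qquad \dot\phi=F\mu_Dx^3p,\\
n_J=\chi_D\mu_Dx^3y,\qquad \Sigma=\chi_D\mu_DH_Dx^6\delta .
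\end{gather*}
From now on a prime denotes $-d/dx$, so that $d/dt=H_Dx^3h\,(\ )'$. In the equation for
$\rho$ we use $\dot\theta=(n_J+\Sigma/\Gamma)/\chi$. Equations~(\ref{reduced}),
(\ref{kinetic}) and (\ref{B2}) become
\begin{gather}
\nu x^2\tau^5(1+\epsilon)^3h\,(x^6\delta)'+\delta=\tau^3(x^2\tau^2rp-y),\label{d}\\
hy'=\delta,\qquad hp'=-br\delta,\qquad hr'=\sigma p,\qquad
h(\tau^4)'=2\Omega b\,\delta\Big(\frac y{\tau^2}+\frac\delta{\tau^5}\Big),\label{ode}\\
h^2=\tau^4+\Omega x^2p^2+\Omega b\nu(1+\epsilon)^2x^8\delta^2,\qquad
\frac1{1+\epsilon}=1-\omega x^6\delta .\label{alg}
\end{gather}
At $x=x_R$ we have $y=\delta=0$ and $\tau=r=p=1$. The system is regular for $x>0$.

We first show that the solution exists for all time. Consider the largest interval
$(x_1,x_R]$ on which it exists with $\tau$, $h$, $r$, $p$ and $1+\epsilon$ within $0.01$ of
unity. There Eq.~(\ref{d}) has the form
\[
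q\,\delta'+\Big(1-\frac{6q}x\Big)\delta=\tau^3(x^2\tau^2rp-y),\qquad
q=\nu x^8\tau^5(1+\epsilon)^3h>0,\qquad \frac{6q}x<10^{-3}.
\]
Hence $|\delta|$ decreases in time whenever $0.999\,|\delta|$ exceeds the modulus of the
right-hand side. Let $m(x)$ be the maximum of $|\delta|$ on $[x,x_R]$. Since
$\delta(x_R)=0$ and $|y|\leq\int_x^{x_R}m/0.99$, we get
\[
m(x)\leq1.08\,x_R^2+1.05\int_x^{x_R}m .
\]
Gr\"onwall's inequality and $x_R\leq1$ give
\begin{equation}
|\delta|\leq3.1\,x_R^2,\qquad |y|\leq3.2\,x_R^3 .
\label{b1}
\end{equation}
Inserting these bounds in Eqs.~(\ref{ode}) and (\ref{alg}) yields
$|(\tau^4)'|\leq41\eta^2$ and
\begin{equation}
|p-1|\leq3.2\,b,\quad |r-1|\leq1.1\,\sigma,\quad |\tau-1|\leq0.005\,\eta,\quad
|h-1|\leq0.6\,\eta,\quad |\epsilon|\leq3.2\,\omega .
\label{b2}
\end{equation}
All of these are far below $0.01$, so the solution can be continued and $x_1=0$. This
corresponds to $t\to\infty$. The limits $y(0)$ and $\tau(0)$ exist because $y'$ and
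$(\tau^4)'$ are bounded.

The solution also has a regular connection. Indeed, $\phi$ is strictly increasing,
$\beta\phi_R\geq1$ and $\epsilon\to0$, so $Q=(\beta\phi-1-\epsilon)/(2A)$ is positive at
late times. The integral in Eq.~(\ref{lift}) is then bounded below. For large enough $c_0$
the bracket stays positive, and we obtain a connection of family II for all $t\geq t_R$.

To compute the asymmetry, let $\ell=\int_0^{x^6\delta}(1-\omega u)^{-3}du$, so that
$\ell'=(1+\epsilon)^3(x^6\delta)'$. Dividing Eq.~(\ref{d}) by $h$ gives
\[
y'+y=x^2+E-\nu x^2\tau^5\ell',\qquad
E=\Big(\frac{\tau^5rp}h-1\Big)x^2-\Big(\frac{\tau^3}h-1\Big)y .
\]
We multiply by $e^{-x}$ and integrate from $0$ to $x_R$. The last term can be integrated by
parts without boundary terms, since $\ell$ vanishes at both ends. Thus
\begin{equation}
y(0)=\int_0^{x_R}x^2e^{-x}dx+\int_0^{x_R}e^{-x}E\,dx
+\nu\int_0^{x_R}\ell\,\big(e^{-x}x^2\tau^5\big)'dx .
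\label{duhamel}
\end{equation}
Equations~(\ref{b1}) and (\ref{b2}) give
\[
|E|\leq5\eta x^2+2.24\,\eta x_R^3,\qquad |\ell|\leq3.2\,x^6x_R^2,\qquad
\big|(e^{-x}x^2\tau^5)'\big|\leq2.1\,x .
\]
The last two terms of Eq.~(\ref{duhamel}) are therefore at most $3.91\,\eta x_R^3$ and
$0.84\,\eta x_R^3$ in modulus. The first is at least $(2-5/e)x_R^3>0.16\,x_R^3$. The
entropy density contributes a factor $\tau^{-3}$, which differs from unity by less than
$0.02\,\eta$.

\emph{For the potential (\ref{V}), the plasma (\ref{plasma}), the data (\ref{data}) and
$\eta\leq10^{-4}$, the full field equations thus have a solution for all $t\geq t_R$, and
its final asymmetry is}
\begin{equation}
\boxed{\;\frac{n_J}{s}=\frac{15g_b}{4\pi^2g_*}\,\frac{\mu_D}{T_D}
\Big[2-e^{-x_R}\big(x_R^2+2x_R+2\big)\Big](1+\Delta),\qquad|\Delta|\leq30\,\eta .\;}
\label{main}
\end{equation}
The formula includes washout and gradual freeze-out. The bound on $\Delta$ covers the
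back-reaction on the expansion, the scalar field and the temperature.

We identify $J^\mu$ with the $B-L$ current, so that sphalerons leave
$n_B=\frac{28}{79}n_J$ \cite{HT}. As in Ref.~\cite{Mavoa} we take $g_*=106$ and $g_b=1$.
We choose $T_R=T_D=10^{13}$~GeV, $\beta\phi_R=1$ and
\begin{equation}
AM_*^2=10^{-7},\qquad F=3\times10^{16}\ {\rm GeV},\qquad
\dot\phi_R=1.28\times10^{23}\ {\rm GeV}^2 .
\end{equation}
Then $\beta=6.7\times10^{-24}\ {\rm GeV}^{-1}$, $H_D=1.40\times10^8$~GeV and
$\mu_D=4.27\times10^6$~GeV. Independently of $M_*$, we have $\Omega=2.35\times10^{-8}$,
$b=1.85\times10^{-8}$ and $\sigma=6.1\times10^{-9}$. Direct substitution gives the table
below. Its last row is the prediction of family I at the same decoupling temperature.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
$M_*$ & $10^{14}$ GeV & $10^{16}$ GeV & $M_P$\\ \hline
$A$ (GeV$^{-2}$) & $10^{-35}$ & $10^{-39}$ & $1.7\times10^{-44}$\\
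$\nu$ & $5.5\times10^{-17}$ & $5.5\times10^{-21}$ & $9.3\times10^{-26}$\\
$\omega$ & $3.4\times10^{-25}$ & $3.4\times10^{-29}$ & $5.7\times10^{-34}$\\ \hline
$n_B/s$, Eq.~(\ref{main}) & $8.7\times10^{-11}$ & $8.7\times10^{-11}$ & $8.7\times10^{-11}$\\
$n_B/s$, Eq.~(\ref{old}) & $1.8\times10^{-18}$ & $1.8\times10^{-22}$ & $3.0\times10^{-27}$
\end{tabular}
\end{center}

Over this whole range of cutoffs $\eta=\Omega$, so $|\Delta|<10^{-6}$ within the plasma
model (\ref{plasma}). By Eqs.~(\ref{B}) and (\ref{b2}), $|f|$ and $|Q|$ stay below
$0.04\,M_*^2$, and $\phi$ moves by about $10^{15}$~GeV. The temperature is at most
$0.1\,M_*$. The ratio $\mu_D/T_D\simeq4\times10^{-7}$ is small, as linear response requires.
The value of $A$ is not critical. At fixed $F$ and $\dot\phi_R$, the condition
$\eta\leq10^{-4}$ holds for
\[
6\times10^8\,({\rm GeV}/M_*)^2\leq AM_*^2\leq10^{-3},
\]
which spans more than twenty-four decades when $M_*=M_P$.

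\section{Conclusion}

We have treated $f(Q,\phi)$ baryogenesis with the connection as a dynamical field. Outside
the family with $|Q|=6H^2$, the connection equation constrains the charge production rate
through Eq.~(\ref{first}). For $f=Q$ it forbids an episode of baryogenesis in the other
spatially flat families and in closed universes. In the closed case it also forbids nearly
homogeneous production.

When $\Phi$ is constant, the theory reduces to General Relativity with an auxiliary field,
and stability is decided by the Hessian of one potential. The model $f=Q+\xi Q\phi^2$ is
then unstable if $\xi\phi_0\neq0$. If $\phi_0=0$, any asymmetry it produces drives $f$
without bound during a radiation era.

The model $f=\alpha Q^2+\beta\phi Q$ has global solutions with the asymmetry (\ref{main}).
It gives the observed value with $T_D=10^{13}$~GeV and $M_*=M_P$. The corresponding figures
are $T_D\sim M_*\sim10^{15}$~GeV in Ref.~\cite{LMRZ} and $T_D=2\times10^4M_*$ in
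Ref.~\cite{Mavoa}.

This last result has three limitations. First, the potential (\ref{V}) is tuned, while
$C=0$ and $\dot\phi_R$ are initial data. The observed number is accommodated and is not
predicted. Second, although $|Q|\ll M_*^2$, the connection coefficient $K_3$ is of order
$Q/H$ and exceeds $M_*$ in our examples. It enters the action (\ref{action}) only through
$Q$, but a theory containing other nonmetricity invariants would need a new analysis.
Third, our existence and stability results concern homogeneous fields. Inhomogeneous
perturbations of $f(Q)$ theories are known to suffer from strong coupling and ghosts
\cite{Gomes}, and we have not resolved that problem.

\end{document}
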